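\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{open}{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\dist}{\operatorname{dist}}

\title{\large Jones' Variational Integral on Uniform Domains and on Denjoy Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"uller and Riegler asked whether every positive harmonic function $u$ on an NTA domain, or on a plane domain, has a Martin boundary point $\zeta$ with
\[
\int_\Omega |\nabla u|\,|\nabla g|\,k_\zeta\,dA<\infty ,
\]
where $g$ is the Green function with pole $o$ and $k_\zeta$ is the Martin kernel. We answer both questions. For some $\zeta$ the integral is at most $Cu(o)$ on every bounded uniform domain in $\R^d$, and on every Riemannian manifold whose Green function satisfies a Ptolemy inequality. The function $u$ need only be superharmonic. On Lipschitz domains the points where the integral is finite have dimension $d-1$ in every surface ball. In the opposite direction, we construct a bounded harmonic function on a Denjoy domain whose integral diverges at every Martin boundary point.
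\end{abstract}

\section{Introduction}

In \cite{B1,B2} Bourgain showed that a positive harmonic function on the unit disc has finite variation along some radius. His theorem underlies the proof of Anderson's conjecture by Jones and M\"uller \cite{JM}. Mozolyako and Havin \cite{MH} extended it to $C^2$ domains in $\R^d$. Jones conjectured that the integral along the radius can be replaced by the larger volume integral of $|\nabla u|$ against the Poisson kernel. M\"uller and Riegler \cite{MR} proved this on the ball and transferred it to simply connected plane domains. There the integral takes the form
\[
J(u,\zeta)=\int_\Omega |\nabla u|\,|\nabla g|\,k_\zeta\,dA ,
\]
where $g=G(\cdot,o)$ is the Green function and $k_\zeta$ is the Martin kernel with $k_\zeta(o)=1$.

This expression makes sense on any Greenian domain. Open Problems 2 and 3 of \cite{MR} (we use the numbering of the arXiv version) ask whether it is finite for some $\zeta$ on all plane domains, in particular on Denjoy domains, and on NTA domains, in particular on Lipschitz domains. The strongest earlier results known to us are due to Fromherz \cite{Fr}. He treats $C^{1,\mathrm{Dini}}$ domains, and an integral with a different weight on star-shaped Lipschitz domains.

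Our main theorem has a single hypothesis. We say that $\Omega$ satisfies the \emph{Ptolemy inequality} with constant $K\ge2$ if
\begin{equation}\tag{P}
\min\{G(x,y)G(z,w),\,G(y,z)G(x,w)\}\le K\,G(x,z)G(y,w)
\end{equation}
for all distinct $x,y,z,w\in\Omega$. This form of the $3G$ inequality holds on every bounded uniform domain in $\R^d$, $d\ge2$ (Lemma \ref{uniform}), and hence on bounded NTA and Lipschitz domains. So the following theorem answers Open Problem 3.

\begin{theorem}\label{main}
Let $\Omega$ be a connected Greenian Riemannian manifold of dimension at least two, not necessarily complete, that satisfies (P). Let $o\in\Omega$ and let $u$ be positive and superharmonic with $u(o)<\infty$. Then there is a minimal Martin boundary point $\zeta$ such that
\[
J(u,\zeta)\le C\,u(o),
\]
where $C$ depends only on $K$.
\end{theorem}

\paragraph*{Remarks}
We prove more. For $0<\kappa\le\kappa_0(K)$ there are a positive harmonic function $h$ with $h(o)=1$ and a constant $c>0$ such that
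\begin{equation}\label{quant}
\int_\Omega|\nabla u||\nabla g|\,h\,dA\le \frac{C(K)}{\kappa}\,u(o),
\qquad c\,g^{\kappa}\le h\le c^{-1}g^{-\kappa}\ \text{ on }\{g\le1\}.
\end{equation}
The superharmonic case appears to be new even on the disc. For example, it applies to $u=-\log|f|$ for a holomorphic $f:\D\to\D$ with $f(0)\ne0$, and then bounds an integral of $|f'/f|$.

From \cite{B1,B2,MH} we keep the idea of perturbing harmonic measure in the direction in which $u$ decreases. The proofs differ in three respects.
\begin{enumerate}
\item The products of kernels in \cite{MH,Fr} are replaced by one linear integral equation. Positivity of its solution follows from a weighted $L^1$ estimate.
\item We need neither translations nor dilations of the domain, nor the subharmonicity of $|\nabla u|$.
\item Scales are measured by the Na\"im kernel. For this reason the complement of the domain may be arbitrarily thin, and harmonic measure need not be doubling.
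\end{enumerate}

Letting $\kappa\to0$ in \eqref{quant} shows that there are many good points.

\begin{theorem}\label{dimension}
Let $\Omega\subset\R^d$ be a bounded NTA domain and let $u$ be as in Theorem \ref{main}. Then $\{\zeta:J(u,\zeta)<\infty\}$ is dense in $\partial\Omega$. If $\Omega$ is a Lipschitz domain, this set has Hausdorff dimension $d-1$ in every surface ball.
\end{theorem}

On Lipschitz domains the previous lower bounds for the dimension were $(d-1)/2$ for the radial variation \cite{FMR} and $d-2+\gamma$, with $\gamma=\gamma(\Omega)\in(0,1]$, for the conical variation \cite{Fr}. Theorem \ref{dimension} raises both to $d-1$; see Section \ref{discussion}.

Open Problem 2 has a negative answer. It fails already for a Denjoy domain whose boundary is homogeneous in the sense of Carleson.

\begin{theorem}\label{denjoy}
There are a compact set $E\subset[0,1]$, with $|E\cap[x-r,x+r]|\ge r/12$ for $x\in E$ and $0<r<1$, and a bounded positive harmonic function $u$ on $\Omega=\Chat\setminus E$, such that
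\[
\int_\Omega|\nabla u|\,|\nabla G(\cdot,o)|\,h\,dA=\infty
\]
for every $o\in\Omega$ and every positive harmonic function $h$ on $\Omega$. In particular $J(u,\zeta)=\infty$ at every Martin boundary point.
\end{theorem}

The integral is conformally invariant. A real M\"obius map sending a point of $E$ to $\infty$ therefore gives an example with $\Omega\subset\mathbb C$ and $\partial\Omega\subset\R$.

The three theorems are proved in Sections \ref{s1}, \ref{s2} and \ref{s3}. Section \ref{discussion} contains consequences and remaining questions.

\section{Preliminaries}

We write $dA$ for volume measure. Integrals without a stated domain are taken over $\Omega$. For the classical potential theory used below see \cite{AG}, and \cite{An90} for manifolds.

\paragraph*{Green function and Martin boundary:}
We normalize by $-\Delta G(\cdot,y)=\delta_y$ and put
\[
\Omega'=\Omega\setminus\{o\},\qquad g=G(\cdot,o),\qquad k_y=G(\cdot,y)/g(y)\quad(y\in\Omega').
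\]
Outside any neighbourhood of $\{o,y\}$ the functions $g$ and $k_y$ are bounded, are comparable, and have finite Dirichlet integral. For $\zeta$ in the Martin boundary $\partial_M\Omega$, the positive harmonic function $k_\zeta$ is a locally uniform limit of functions $k_y$. Every positive superharmonic $u$ with $u(o)<\infty$ can be written as
\begin{equation}\label{riesz}
u=\int k_y\,d\mu(y),
\end{equation}
where $\mu$ is a measure of mass $u(o)$ on $\Omega'\cup\partial_M\Omega$. If $u$ is harmonic, $\mu$ can be taken on the minimal boundary points. We denote by $\omega$ this measure for $u=1$.

\paragraph*{Minimum principle:}
Let $v$ be superharmonic on an open set $D\subset\Omega$, continuous on its relative closure, and nonnegative on $\Omega\cap\partial D$. If $v\ge-p$ for a Green potential $p$, then $v\ge0$. Indeed, the negative part of $v$, extended by zero, is a subharmonic minorant of $p$.

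\paragraph*{Na\"im kernel:}
Following \cite{Na}, put $\theta_y(x)=\theta(x,y)=k_y(x)/g(x)$. This kernel is symmetric on $\Omega'\times\Omega'$ and infinite on the diagonal, and $\theta_y(x)\to0$ as $x\to o$. For $y\in\partial_M\Omega$ we define $\theta_y$ by the same formula. With $w=o$, inequality (P) reads
\begin{equation}\label{Q}
\min\{\theta(x,y),\theta(y,z)\}\le K\,\theta(x,z).
\end{equation}
In particular,
\begin{equation}\label{Q2}
\theta(x,z)>K\theta(y,z)\quad\Longrightarrow\quad \theta(x,y)\le K\theta(y,z).
\end{equation}
Kernels with property \eqref{Q} are called quasi-metric; see \cite{KV,FNV}. The associated balls and shells are
\[
B_z(t)=\{\theta_z>t\},\qquad R_z(t)=\{t<\theta_z\le2t\}.
\]
Note that $B_z(t)$ shrinks as $t$ grows.

\paragraph*{Green's identities:}
Let $dm=g^2dA$. Let $\mathcal H$ be the algebra of bounded locally Lipschitz functions $f$ on $\Omega$ that vanish near $o$ and satisfy $\int|\nabla f|^2dm<\infty$.

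\begin{lemma}\label{green}
Let $y,w\in\Omega'$ and $f\in\mathcal H$.
\begin{enumerate}
\item[(a)] $\int\nabla\theta_y\cdot\nabla f\,dm=f(y)$.
\item[(b)] $\int_{\{s<\theta_y\le t\}}|\nabla\theta_y|^2dm=t-s$ for $0\le s<t$.
\item[(c)] If $v$ is a linear combination of $1,\theta_y,\theta_w$, and $f$ vanishes near $y$ and $w$, then $\int f^2|\nabla v|^2dm\le4\int v^2|\nabla f|^2dm$.
\item[(d)] If $f\ge0$ and $0\le a\le\frac12$, then $\int fg^{-a}|\nabla g|^2dA\le2\int g^{1-a}|\nabla f||\nabla g|\,dA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be $g$ or $k_y$. Suppose that $v$ is locally Lipschitz, has finite Dirichlet integral, satisfies $|v|\le Cg$, and vanishes near the pole of $H$. We claim that
\begin{equation}\label{orth}
\int\nabla H\cdot\nabla v\,dA=0 .
\end{equation}
We may assume $v\ge0$. Let $g_n$ be the Green functions with pole $o$ of a smooth exhaustion, extended by zero. The functions $(v-C(g-g_n))_+$ have compact support and vanish near the pole, so they satisfy \eqref{orth}. They converge to $v$ locally uniformly with bounded Dirichlet integrals. Hence their gradients converge weakly in $L^2$, and the claim follows.

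(a) The field $g^2\nabla\theta_y=g\nabla k_y-k_y\nabla g$ has divergence $-\delta_y$ on $\Omega'$. This settles compactly supported $f$. If $f$ vanishes near $y$, the integral equals
\[
\int\big(\nabla k_y\cdot\nabla(gf)-\nabla g\cdot\nabla(k_yf)\big)\,dA,
\]
which is zero by \eqref{orth}. Every $f\in\mathcal H$ is a sum of functions of these two kinds.

Away from $o$ and $y$ we have $g|\nabla\theta_y|\le|\nabla k_y|+\theta_y|\nabla g|\in L^2$. So we may apply (a) to $\min\{(\theta_y-s)_+,t-s\}$ for $s>0$. This gives (b), the case $s=0$ following by monotone convergence. Applying (a) to $f^2v$ gives $\int\nabla v\cdot\nabla(f^2v)\,dm=0$, and (c) follows by Cauchy--Schwarz. For (d), use \eqref{orth} with $H=g$ and $v=f\min\{g^{1-a},Ng\}$, let $N\to\infty$, and apply Fatou's lemma.
\end{proof}

We write $\eta_t$ for the continuous function that is $1$ on $[t,2t]$, is $0$ off $[t/2,4t]$, and is linear on the two remaining intervals. By (b), $\int|\nabla\eta_t(\theta_z)|^2dm\le3/t$.

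\paragraph*{Uniform domains:}
A domain $\Omega\subset\R^d$ is uniform if there is $A\ge1$ such that any two points $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $A|x-y|$ whose points $p$ satisfy $\min\{|p-x|,|p-y|\}\le A\dist(p,\partial\Omega)$. NTA domains are uniform.

We use Aikawa's boundary Harnack principle \cite{Ai} for bounded uniform domains in $\R^d$, $d\ge2$. It provides constants $A_0,r_0$ with the following property. Let $\xi\in\partial\Omega$ and $r<r_0$. If two bounded positive harmonic functions on $\Omega\cap B(\xi,A_0r)$ vanish quasi-everywhere on $\partial\Omega\cap B(\xi,A_0r)$, then their quotient varies by a factor of at most $A_0$ on $\Omega\cap B(\xi,r)$.

The passage from such a principle to (P) is known \cite{An02,Ha,FNV}. We include the short argument.

\begin{lemma}\label{uniform}
Every bounded uniform domain in $\R^d$, $d\ge2$, satisfies (P).
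\end{lemma}

\begin{proof}
Let $\tilde g=\min\{g,a\}$, with $a$ so large that $\{g\ge a\}$ is compact. Fix $x$ and put $q=G(\cdot,x)/\tilde g$. For a small $c$ independent of $x$ and $w$, the function $q$ varies by a bounded factor on $\Omega\cap B(w,c|w-x|)$. This follows from Harnack's inequality if the doubled ball lies in $\Omega$, and from the boundary Harnack principle otherwise.

Let $w,z\in\Omega$ with $|w-x|=r$ and $|z-x|=2r$, and join them by a uniform curve. If the curve meets $B(x,r/8A)$, then the closure of this ball lies in $\Omega$, and we divert the curve along the bounding sphere. A chain of boundedly many balls now gives $q(w)\le Cq(z)$. By the minimum principle, applied to $Cq(z)\tilde g-G(\cdot,x)$, we get $q(y)\le Cq(z)$ whenever $|y-x|\ge r$.

Put $\varrho(x,y)=\tilde g(x)\tilde g(y)/G(x,y)$. One of $|y-x|$ and $|y-z|$ is at least $|x-z|/2$, so $\varrho(x,z)\le C\max\{\varrho(x,y),\varrho(y,z)\}$. Consider the quadrilateral $xyzw$. By the symmetry of (P) we may assume that $xy$ is its $\varrho$-shortest side. Then
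\[
\varrho(x,z)\varrho(y,w)\le C^2\varrho(y,z)\varrho(x,w).
\]
The factors $\tilde g$ cancel, and (P) follows.
\end{proof}

\section{Proof of Theorem 1}\label{s1}

In this section $C$ depends only on $K$. There are five steps.
\begin{enumerate}
\item We show that the Na\"im kernel is H\"older continuous in its own geometry.
\item We estimate products of gradients on shells.
\item We sum these estimates against a slowly growing weight.
\item We solve an integral equation and compare the solution with a harmonic function.
\item We test the equation against $u$.
\end{enumerate}

\paragraph*{H\"older continuity:}
Define $\beta\in(0,\frac12)$ by $(4K)^{-\beta}=1-\frac1{8K}$.

\begin{lemma}\label{holder}
Let $y,z\in\Omega'$ be distinct and put $\tau=\theta(y,z)$.
\begin{enumerate}
\item[(a)] If $t\ge K\tau$, then $|\theta_y-\tau|\le C\tau(\tau/t)^\beta$ on $B_z(t)$.
\item[(b)] If $t\ge2K\tau$, then $\int_{B_z(t)}|\nabla\theta_y|^2dm\le C\tau^2t^{-1}(\tau/t)^{2\beta}$.
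\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use a capacitary growth argument of the usual kind. By \eqref{Q2}, $\theta_y\le K\tau$ on $B_z(K\tau)$. Also $\theta_y(z)=\tau$. So it suffices to show that, for $t\ge K\tau$ and $s=4Kt$, the oscillation of $\theta_y$ on $B_z(s)$ is at most $1-\frac1{8K}$ times its oscillation on $B_z(t)$.

Let $f$ be an affine function of $\theta_y$ with $0\le f\le1$ on $B_z(t)$. The function $\min\{k_z,sg\}$ is a continuous potential. It is harmonic off $S=\{\theta_z=s\}$ and equals $1$ at $o$. Hence
\[
\min\{\theta_z,s\}=\int\theta_x\,d\mu(x)
\]
for a probability measure $\mu$ on $S$. Replacing $f$ by $1-f$ if necessary, we may assume that $S'=S\cap\{f\ge\frac12\}$ has $\mu(S')\ge\frac12$.

Put $p=\int_{S'}\theta_x\,d\mu(x)$, so that $p\le\min\{\theta_z,s\}$. Both $p$ and $\min\{\theta_z,s\}-p$ are lower semicontinuous, so $p$ is continuous. The function
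\[
g\cdot\Big(f-\frac{p-t}{2s}\Big)
\]
is harmonic on $B_z(t)\setminus S'$ and is at least $-g$ there. It is nonnegative on $S'$ and on $\Omega\cap\partial B_z(t)$. By the minimum principle it is nonnegative on $B_z(t)$. On $B_z(s)$, inequality \eqref{Q} gives $p\ge s/(2K)=2t$. Hence $f\ge t/(2s)=\frac1{8K}$ on $B_z(s)$, as required.

(b) Apply Lemma \ref{green}(c) to $v=\theta_y-\tau$ with the cutoff $\min\{(2\theta_z/t-1)_+,1\}$, whose energy with respect to $m$ is $2/t$. Then use (a) on $B_z(t/2)$.
\end{proof}

\paragraph*{Integrals over shells:}
Put $\phi_t(\tau)=\min\{t,\tau(\tau/t)^\beta\}$.

\begin{lemma}\label{two}
Let $z\in\Omega'$, $t>0$, $y\in\partial_M\Omega$ and $\tau=\theta_y(z)$.
\begin{enumerate}
\item[(a)] $\int_{R_z(t)}\theta_y|\nabla\theta_z|^2dm\le Ct\min\{t,\tau\}$.
\item[(b)] If $0<\alpha\le1$, $S\subset R_z(t)$ and $\int_S|\nabla\theta_z|^2dm\le\alpha t$, then
\[
\int_S|\nabla\theta_z||\nabla\theta_y|\,dm\le C\alpha^{\beta/2}\phi_t(\tau).
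\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Fatou's lemma it suffices to prove both bounds for $y\in\Omega'\setminus\{z\}$. We use Lemma \ref{green}(b) throughout.

Case 1: $\tau\le t/(2K)$. Then $\theta_y\le K\tau$ on $R_z(t)$, which gives (a). Cauchy--Schwarz and Lemma \ref{holder}(b) give (b).

Case 2: $\tau>2Kt$. Then $R_z(t)\subset\{\theta_y\le2Kt\}$ by \eqref{Q2}. This gives (a), and it bounds the integral in (b) by $(\alpha t)^{1/2}(2Kt)^{1/2}$.

Case 3: $t/(2K)<\tau\le2Kt$. For $s\ge4K^2t$, Lemma \ref{holder}(b) with $y$ and $z$ exchanged gives
\[
\int_{B_y(s)}|\nabla\theta_z|^2dm\le Ct^2s^{-1}(t/s)^{2\beta}.
\]
Summing over the shells $R_y(2^js)$, $j\ge0$, we obtain
\[
\int_{B_y(s)}\theta_y|\nabla\theta_z|^2dm\le Ct^2,\qquad
\int_{B_y(s)}|\nabla\theta_z||\nabla\theta_y|\,dm\le Ct(t/s)^\beta .
\]
The complement of $B_y(s)$ contributes at most $st$ in (a) and at most $(\alpha ts)^{1/2}$ in (b). Take $s=4K^2t$ for (a) and $s=4K^2t\alpha^{-1/2}$ for (b).
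\end{proof}

We now integrate in $y$ against $\omega$. Put
\[
U=\frac1g=\int\theta_\zeta\,d\omega(\zeta),
\]
so that $|\nabla g|\,dA=|\nabla U|\,dm$ and $|\nabla U|\le\int|\nabla\theta_\zeta|\,d\omega(\zeta)$. Define
\[
\Lambda_z(t)=\int\min\{t,\theta_\zeta(z)\}\,d\omega(\zeta),\qquad
\lambda_z(t)=\int\phi_t(\theta_\zeta(z))\,d\omega(\zeta).
\]
The function $\Lambda_z$ is positive and increases to $\Lambda_z(\infty)=U(z)$, while $\Lambda_z(t)/t$ decreases. We have $\lambda_z\le\Lambda_z$, and both change by a factor of at most $2$ when $t$ is doubled. Inequality \eqref{Q} persists when $z$ tends to a Martin boundary point. It therefore gives
\begin{equation}\label{Lam}
\Lambda_z(t)\le K\Lambda_w(t)\le KU(w)\qquad\text{for }t\le\theta(z,w).
\end{equation}

Let $t$ run through a sequence $(2^jt_0)_{j\in\mathbb Z}$. For $s$ in this sequence, summing geometric series gives $\sum_{t\le s}\phi_t(\tau)\le C\min\{s,\tau\}$. Hence $\sum_{t\le s}\lambda_z(t)\le C\Lambda_z(s)$. In particular, the sum of $\lambda_z(t)$ over those $t$ with $2^{i-1}<\Lambda_z(t)\le2^i$ is at most $C2^i$. Summing over $i$, we find for $0<a\le1$ that
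\begin{equation}\label{sums}
\sum_t\frac{\lambda_z(t)}{\Lambda_z(t)^{1-a}}\le\frac Ca\,U(z)^a,\qquad
\sum_{t\ge t_0}\frac{\lambda_z(t)}{\Lambda_z(t)^{1+a}}\le\frac Ca\,\Lambda_z(t_0)^{-a}.
\end{equation}

\begin{lemma}\label{shell}
Put $D_z=(\theta_z|\nabla g|+g|\nabla\theta_z|)\,|\nabla g|$. Then
\begin{align}
\int_{R_z(t)}U^a|\nabla\theta_z||\nabla g|\,dA&\le C\lambda_z(t)\Lambda_z(t)^a &&(0\le a\le\beta/4),\label{sa}\\
\int_{R_z(t)}U^aD_z\,dA&\le C\lambda_z(t)\Lambda_z(t)^{a-1}&&(0\le a\le1/2),\label{sb}\\
\int_{B_z(t)}U^a|\nabla g|^2dA&\le Ct^{-1}\Lambda_z(t)^a&&(0\le a\le1/2).\label{sc}
\end{align}
\end{lemma}

\begin{proof}
Integrating Lemma \ref{two}(b) with $\alpha=1$ gives \eqref{sa} for $a=0$. Integrating Lemma \ref{two}(a) gives $\int_{R_z(t)}U|\nabla\theta_z|^2dm\le Ct\Lambda_z(t)$. So Lemma \ref{two}(b) applies to $S_j=R_z(t)\cap\{U>2^j\Lambda_z(t)\}$ with $\alpha=\min\{1,C2^{-j}\}$. It yields
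\[
\int_{S_j}|\nabla\theta_z||\nabla g|\,dA\le C2^{-j\beta/2}\lambda_z(t).
\]
Summation over $j\ge0$ proves \eqref{sa}.

By \eqref{Lam}, $U\ge\Lambda_z(t)/K$ on $B_z(t)$. Hence \eqref{sa} with exponent $0$ gives
\[
\int_{R_z(t)}U^{a-1}|\nabla\theta_z||\nabla g|\,dA\le C\lambda_z(t)\Lambda_z(t)^{a-1}.
\]
This handles the second term of $D_z$. For the first, Lemma \ref{green}(d) with $f=\eta_t(\theta_z)$ gives
\[
t\int_{R_z(t)}U^a|\nabla g|^2dA\le C\int_{R_z(t/2)\cup R_z(2t)}U^{a-1}|\nabla\theta_z||\nabla g|\,dA\le C\lambda_z(t)\Lambda_z(t)^{a-1}.
\]
This proves \eqref{sb}. To get \eqref{sc}, sum the last estimate over the shells $R_z(2^jt)$, $j\ge0$, using $\lambda_z\le\Lambda_z$ and $\Lambda_z(2^jt)\le2^j\Lambda_z(t)$.
\end{proof}

\paragraph*{Construction of a weight:}
Fix $0<\kappa\le\kappa_0:=\beta/4$. For $z,x\in\Omega'$ put
\[
M_z(x)=\Big(\frac{U(z)U(x)}{\Lambda_z(\theta(z,x))^2}\Big)^{\kappa}.
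\]
By \eqref{Lam}, $M_z\ge1/K$ and $M_x(z)\le KM_z(x)$. Since $\Lambda_z$ increases,
\begin{equation}\label{Mb}
M_z\le U(z)^\kappa\Lambda_z(t)^{-2\kappa}\,U^\kappa\qquad\text{on }B_z(t).
\end{equation}

\begin{lemma}\label{schur}
For all $z,w\in\Omega'$,
\begin{align}
g(z)\int M_z\,|\nabla\theta_z||\nabla g|\,dA&\le C,\label{T}\\
\int M_z\,|\nabla(k_z-k_w)||\nabla g|\,dA&\le C\kappa^{-1}M_z(w).\label{S}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{Mb} and \eqref{sa}, the left side of \eqref{T} is at most
\[
CU(z)^{\kappa-1}\sum_t\lambda_z(t)\Lambda_z(t)^{-\kappa}.
\]
This is at most $C$ by the first inequality in \eqref{sums} with $a=1-\kappa$.

For \eqref{S} let $z\ne w$, $\tau=\theta(z,w)$ and $\Lambda=\Lambda_z(\tau)$. Let $t$ run through $(2^j\tau)_{j\in\mathbb Z}$. By \eqref{Lam},
\begin{equation}\label{Mw}
(U(z)/\Lambda)^\kappa\le KM_z(w).
\end{equation}
We decompose
\[
k_z-k_w=g(\theta_z-\tau)_+-g(\theta_w-\tau)_++gf,\qquad f=\min\{\theta_z,\tau\}-\min\{\theta_w,\tau\}.
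\]

By \eqref{Mb}, \eqref{sb}, \eqref{sums} and \eqref{Mw}, the first term contributes at most
\[
\int_{B_z(\tau)}M_zD_z\,dA\le CU(z)^\kappa\sum_{t\ge\tau}\frac{\lambda_z(t)}{\Lambda_z(t)^{1+\kappa}}\le\frac C\kappa M_z(w).
\]
By \eqref{Q}, $\theta_z\ge\tau/K$ on $B_w(\tau)$. So the second term contributes at most
\[
\int_{B_w(\tau)}M_zD_w\,dA\le C\,\frac{U(z)^\kappa}{\Lambda^{2\kappa}}\sum_t\frac{\lambda_w(t)}{\Lambda_w(t)^{1-\kappa}}\le\frac C\kappa M_z(w).
\]

For the third term, partition $\Omega'$ into $S_\tau=B_z(\tau)$ and the shells $S_t=R_z(t)$ with $t<\tau$. We claim that for $t\le\tau$
\begin{equation}\label{f}
\sup_{S_t}|f|\le Ct(t/\tau)^\beta,\qquad\int_{S_t}|\nabla f|^2dm\le Ct(t/\tau)^{2\beta}.
\end{equation}
For $t\ge\tau/(8K)$ this holds because $|f|\le\tau$ and $\int|\nabla f|^2dm\le4\tau$. Now let $t<\tau/(8K)$ and $t/2\le\theta_z(x)\le4t$. By \eqref{Q2}, $\theta_w(x)\le K\theta_z(x)<\tau$, and so $f(x)=\theta_x(z)-\theta_x(w)$. Since $w\in B_z(\tau/2)$, Lemma \ref{holder}(a) with $y=x$ gives $|f(x)|\le Ct(t/\tau)^\beta$. Lemma \ref{green}(c), applied to $\theta_z-\theta_w$ with the cutoff $\eta_t(\theta_z)$, completes the proof of \eqref{f}.

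Now use \eqref{Mb}, \eqref{f}, Cauchy--Schwarz, and \eqref{sc} with $a=\kappa$ and $a=2\kappa$. Since $\Lambda_z(t)\ge(t/\tau)\Lambda$, we get
\begin{align*}
\int_{S_t}M_z\big(|f||\nabla g|+g|\nabla f|\big)|\nabla g|\,dA
&\le C(t/\tau)^\beta\big(U(z)/\Lambda_z(t)\big)^\kappa\\
&\le C(t/\tau)^{\beta-\kappa}(U(z)/\Lambda)^\kappa .
\end{align*}
By \eqref{Mw}, the sum over $t\le\tau$ is at most $CM_z(w)$.
\end{proof}

\paragraph*{An integral equation:}
Let $\varepsilon=\delta\kappa$, where $\delta=\delta(K)\in(0,1)$ is a small constant to be chosen.

\begin{lemma}\label{eqn}
Let $b$ be a measurable vector field that vanishes off a compact set $F\subset\Omega'$ and satisfies $|b|\le\varepsilon|\nabla g|$. Then there is a positive continuous function $\rho$ on $\Omega'$ with
\[
\rho(z)=1-\int\rho\,b\cdot\nabla k_z\,dA\qquad(z\in\Omega').
\]
Moreover, there is a positive harmonic function $h$ on $\Omega$ such that $h(o)=1$, $h\le3\rho$, and $h(w)\le Ch(z)M_z(w)$ for all $z,w\in\Omega'$.
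\end{lemma}

\begin{proof}
Put $T\rho(z)=\int\rho\,b\cdot\nabla k_z\,dA$. The map $z\mapsto\nabla k_z|_F$ is continuous from $\Omega'$ into $L^1(F)$ and tends to $0$ as $z\to o$. By Arzel\`a--Ascoli, $T$ is compact on $C(F)$.

Suppose that $\rho\in C(F)$ solves $\rho=\gamma-T\rho$ for a real constant $\gamma$. The equation extends $\rho$ continuously to $\Omega$, with $\rho(o)=\gamma$. We derive two estimates without any assumption on the sign of $\rho$.

\emph{A Harnack inequality.} Fix $z\in\Omega'$ and let $N=\sup_F|\rho|/M_z$, which is finite. By \eqref{S}, $|\rho(w)-\rho(z)|\le C\delta NM_z(w)$ for all $w\in\Omega'$. Thus $N\le K|\rho(z)|+C\delta N$, and $N\le2K|\rho(z)|$ if $\delta$ is small. Therefore
\begin{equation}\label{harnack}
|\rho(w)-\rho(z)|\le C\delta|\rho(z)|M_z(w),\qquad|\rho(w)|\le C|\rho(z)|M_z(w).
\end{equation}
In particular, $\rho$ either vanishes identically or has no zero in the connected set $\Omega'$.

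\emph{A harmonic function close to $\rho$.} For $z\in\Omega'$ define
\[
H(z)=-\rho(z)-g(z)\int\rho\,(2\nabla g+b)\cdot\nabla\theta_z\,dA .
\]
By \eqref{T} and \eqref{harnack}, the second term converges absolutely, with bound $C|\rho(z)|$. This also justifies Fubini's theorem in the next computation.

Let $\psi\in C_c^\infty(\Omega')$ and $\varphi=g\psi$. Since $g(z)\theta_z(x)=G(x,z)/g(x)$, we have $\int g(z)\theta_z(x)\Delta\varphi(z)\,dA(z)=-\psi(x)$. Using $\Delta\varphi=g\Delta\psi+2\nabla g\cdot\nabla\psi$, we find
\begin{align*}
\int H\Delta\varphi\,dA&=-\int\rho\,\Delta\varphi\,dA+\int\rho\,(2\nabla g+b)\cdot\nabla\psi\,dA\\
&=-\int g\rho\,\Delta\psi\,dA+\int\rho\,b\cdot\nabla\psi\,dA .
\end{align*}
The last expression is zero. To see this, write the equation for $\rho$ as
\[
g(z)\rho(z)=\gamma g(z)-\int\rho\,b\cdot\nabla G(\cdot,z)\,dA
\]
and integrate it against $\Delta\psi(z)$. By Weyl's lemma, $H$ agrees almost everywhere with a harmonic function on $\Omega'$.

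Next apply Lemma \ref{green}(a) to $\min\{(U-1/n)_+,n\}\in\mathcal H$ and let $n\to\infty$. Dominated convergence applies by \eqref{T}. We get $\int\nabla\theta_z\cdot\nabla U\,dm=U(z)$, that is,
\[
-g(z)\int\nabla g\cdot\nabla\theta_z\,dA=1.
\]
Consequently
\[
H(z)-\rho(z)=-g(z)\int\big[2(\rho-\rho(z))\nabla g+\rho\,b\big]\cdot\nabla\theta_z\,dA .
\]
By \eqref{harnack} and \eqref{T}, $|H-\rho|\le C\delta|\rho|$. We fix $\delta$ so small that
\begin{equation}\label{close}
|H-\rho|\le\tfrac12|\rho| .
\end{equation}
Replace $H$ by its harmonic representative. It is bounded near $o$, so it extends harmonically to $\Omega$. By continuity, \eqref{close} holds on all of $\Omega$.

\emph{Existence and positivity.} If $\gamma=0$, then $H(o)=0$ and $H$ does not change sign. Thus $H=0$, and $\rho=0$ by \eqref{close}. So $I+T$ is injective, and by the Fredholm alternative there is a solution with $\gamma=1$. It has no zero and $\rho(o)=1$, so it is positive. By \eqref{harnack} and \eqref{close}, $h=H/H(o)$ has the stated properties.
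\end{proof}

\paragraph*{Conclusion of the proof:}
Given a compact set $F\subset\Omega'$, apply Lemma \ref{eqn} with
\[
b=\varepsilon\,|\nabla g|\,\frac{\nabla u}{|\nabla u|}\quad\text{on }F\cap\{\nabla u\ne0\},\qquad b=0\ \text{ elsewhere}.
\]
Since $\rho>0$, we have $\int\rho\,b\cdot\nabla k_y\,dA\le1$ for all $y\in\Omega'$. By passage to the limit this also holds for $y\in\partial_M\Omega$. The norms $\|\nabla k_y\|_{L^1(F)}$ are bounded in $y$; for $y$ outside a large compact set this follows from Harnack's inequality. So we may integrate against the measure $\mu$ of \eqref{riesz}. The result is
\[
\varepsilon\int_F|\nabla u||\nabla g|\,\rho\,dA\le u(o),\qquad\text{and hence}\qquad
\int_F|\nabla u||\nabla g|\,h\,dA\le\frac{3u(o)}{\delta\kappa}.
\]

Let $F$ increase to $\Omega'$ and pass to a locally uniformly convergent subsequence of the functions $h$. By Fatou's lemma the limit, again called $h$, satisfies the integral bound in \eqref{quant}. It also satisfies $h(w)\le Ch(z)M_z(w)$. For fixed $z$, the function $\theta_z$ is bounded below on $\{g\le1\}$. On this set $M_z(w)$ and $M_w(z)$ are therefore at most a constant multiple of $g(w)^{-\kappa}$. This proves the pointwise bounds in \eqref{quant}.

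Finally, write $h=\int k_\zeta\,d\nu(\zeta)$ with a probability measure $\nu$ on the minimal boundary. Then
\begin{equation}\label{nu}
\int J(u,\zeta)\,d\nu(\zeta)\le C\kappa^{-1}u(o).
\end{equation}
The choice $\kappa=\kappa_0$ proves Theorem \ref{main}. \qed

\section{Proof of Theorem 2}\label{s2}

In this section constants may depend on $\Omega$, $o$ and $h$. We use the following facts about NTA domains \cite{JK}. The Martin boundary is $\partial\Omega$, and $\omega$ is harmonic measure with pole $o$. For a small surface ball $\Delta=\partial\Omega\cap B(\xi,r)$ with corkscrew point $a$, we have $k_\zeta(a)\ge c/\omega(\Delta)$ for $\zeta\in\Delta$. Harnack chains give $g(a)\ge cr^N$ for some $N=N(\Omega)$.

Let $h$ and $\nu$ be as in \eqref{quant} and \eqref{nu}. Then $J(u,\cdot)$ is finite $\nu$-almost everywhere.

Suppose that $\nu$ vanishes on a surface ball centred at $\xi$. By the boundary Harnack principle, $k_\zeta\le Cg$ near $\xi$, uniformly for $\zeta$ outside that ball. Hence $h\le Cg$ near $\xi$. This contradicts $h\ge cg^\kappa$, since $g\to0$ at $\xi$. So $\nu$ charges every surface ball, which proves density.

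Now let $\Omega$ be Lipschitz, with surface measure $\sigma$. The upper bound in \eqref{quant} gives
\[
\nu(\Delta)\le Ch(a)\,\omega(\Delta)\le Cr^{-N\kappa}\omega(\Delta).
\]
By Dahlberg's theorem \cite{Da}, $d\omega/d\sigma\in L^2(\sigma)$. Thus $\omega(S)\le C\sigma(S)^{1/2}$ for Borel sets $S\subset\partial\Omega$.

Let $S\subset\partial\Omega$ have dimension less than $d-1-\eta$ for some $\eta>0$, and choose $\kappa<\eta/(2N)$. For any $j_0$ we can cover $S$ by surface balls with radii $2^{-j}$, $j\ge j_0$, using at most $2^{j(d-1-\eta)}$ balls of radius $2^{-j}$. Among the balls of radius $2^{-j}$ select a maximal subfamily whose centres are $2^{-j}$-separated. The doubles of the selected balls cover all balls of that radius. They have bounded overlap and total surface measure at most $C2^{-j\eta}$. So the outer $\nu$-measure of $S$ is at most
\[
C\sum_{j\ge j_0}2^{jN\kappa}2^{-j\eta/2},
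\]
which tends to $0$ as $j_0\to\infty$. On the other hand, for every $\kappa$ the set $\Delta\cap\{J(u,\cdot)<\infty\}$ has positive $\nu$-measure. Its dimension is therefore $d-1$. \qed

\section{Proof of Theorem 3}\label{s3}

Bourgain's theorem fails for complex-valued harmonic functions, by an example of Jones \cite{Jo}. We place the real and imaginary parts of such a function on the two sides of a slit. We then perforate the slit so finely that every positive harmonic function has comparable size on both sides, and we iterate.

\paragraph*{A function on the disc:}
For $|\xi|=1$ let $\Gamma(\xi)=\{w\in\D:|w-\xi|<2(1-|w|)\}$.

\begin{lemma}\label{disc}
There is a bounded real harmonic function $v$ on $\D$ such that
\begin{equation}\label{div}
\int_{\Gamma(\xi)}\frac{|\nabla v(w)|+|\nabla v(\bar w)|}{1-|w|}\,dA(w)=\infty\qquad\text{for all }|\xi|=1 .
\end{equation}
\end{lemma}

\begin{proof}
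Let $P_n(e^{is})=\prod_{j\le n}(1+\frac ij\cos N_js)$, with integers $N_j$ to be chosen. Then $1\le|P_n|\le2$ on the circle. Let $F_n$ be the Poisson integral of $P_n$. Regard $P_{n-1}$ as a Laurent polynomial. If $N_n$ exceeds its degree, then
\[
\partial_w(F_n-F_{n-1})=\frac{i}{2n}\big(w^{N_n}P_{n-1}(w)\big)'.
\]
Since $1/(2e^2)>1/16$, for large $N_n$ we have $|\partial_wF_n|\ge1+N_n/(16n)$ on the annulus
\[
A_n=\{1/N_n\le1-|w|\le2/N_n\}.
\]
Also $F_n-F_{n-1}\to0$ locally uniformly as $N_n\to\infty$. So we can choose the $N_n$ inductively such that the $A_n$ are disjoint and $F_n$ converges to a bounded harmonic function $F$ with $|\partial_wF|\ge N_n/(16n)$ on each $A_n$. Then, for every $\xi$,
\[
\int_{\Gamma(\xi)}\frac{|\nabla F|}{1-|w|}\,dA\ge c\sum_n\frac1n=\infty .
\]

Let $v_0$ be the Poisson integral of the function equal to $\operatorname{Re}F(\xi)$ on the upper semicircle and to $\operatorname{Im}F(\bar\xi)$ on the lower one. By reflection, $v_0(w)+iv_0(\bar w)-F(w)$ extends harmonically across the open upper semicircle. Hence $v_0$ satisfies \eqref{div} for $\xi\ne\pm1$.

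The function $v_1=\operatorname{Re}\big[\big(\frac{1+w}{1-w}\big)^i\big]$ is bounded and harmonic, and $|\nabla v_1|$ is comparable to $|1-w^2|^{-1}$. So $v_1$ satisfies \eqref{div} exactly at $\xi=\pm1$. At each of these two points, the integral for $v_0+sv_1$ is finite for at most one real $s$. We take $v=v_0+sv_1$ with $s$ different from these values.
\end{proof}

\paragraph*{Slit domains:}
Let $E\subset[0,1]$ be a finite union of disjoint closed intervals of the same length $\ell>0$. Let $G_E$ be the Green function of $\Omega_E=\Chat\setminus E$. For a bounded harmonic function $u$ on $\Omega_E$ put
\[
u^\pm(z)=\tfrac12\big(u(z)\pm u(\bar z)\big),\qquad\|u\|=\sup|u^+|+\sup|u^-|,
\]
\[
\Phi^{E,u}_o(z)=|\nabla u(z)||\nabla G_E(z,o)|+|\nabla u(\bar z)||\nabla G_E(\bar z,o)| .
\]
We call $u$ \emph{wild} if $\int_W\Phi^{E,u}_oh\,dA=\infty$ for every neighbourhood $W$ of $E$, every $o\in\Omega_E$, and every positive harmonic function $h$ on $\Omega_E$.

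\begin{lemma}\label{wild}
Every bounded harmonic function $u$ on $\Omega_E$ is a locally uniform limit of wild functions $u_j$ with $\limsup\|u_j\|\le\|u\|$.
\end{lemma}

\begin{proof}
For each interval $I$ of $E$ let $w_I:\Chat\setminus I\to\D$ be the inverse Joukowski map. It commutes with conjugation. These coordinates make $\Omega_E$ the interior of a compact bordered surface with one analytic boundary circle for each $I$.

Convolve the boundary values of $u$ on each circle with a smooth, even, nonnegative approximate identity. This approximates $u$ locally uniformly, does not increase $\|u\|$, and gives a function smooth up to the circles. Then add a small nonzero multiple of $\sum_Iv\circ w_I$. Near the circle belonging to $I$, and in the coordinate $w=w_I$, the result $\tilde u$ differs from $v$ by a function with bounded gradient.

The measure $\Phi^{E,\tilde u}_o\,dA$ is conformally invariant, so we may compute in the coordinate $w$. By Hopf's lemma, $|\nabla_wG_E(\cdot,o)|\ge c$ near the circle. The Martin boundary points are the points $\xi$ of the circles, and $k_\xi\ge c/(1-|w|)$ on $\Gamma(\xi)$ near $\xi$. So \eqref{div} gives divergence for $h=k_\xi$. The Martin representation and Tonelli's theorem give it for every $h$.
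\end{proof}

\paragraph*{Perforation of the slits:}
Fix $0<\gamma\le\frac14$. For $N\in\mathbb N$, divide each interval of $E$ into $N$ pieces of length $s=\ell/N$. From each piece keep the closed left part of length $(1-\gamma)s$. Call the resulting set $E^N$.

\begin{lemma}\label{perf}
Let $u$ be bounded and harmonic on $\Omega_E$.
\begin{enumerate}
\item[(a)] There is $c(\gamma)\in(0,1)$, depending only on $\gamma$, such that every positive harmonic $h$ on $\Omega_{E^N}$ satisfies $h(\bar z)\ge c(\gamma)h(z)$ for $|\operatorname{Im}z|\ge1/N$.
\item[(b)] As $N\to\infty$, $G_{E^N}-G_E\to0$ locally uniformly on $\Omega_E\times\Omega_E$.
\item[(c)] There are wild functions $u^N$ on $\Omega_{E^N}$ with $\|u^N\|\le\|u\|/(1-\gamma)+1/N$ that converge to $u$ locally uniformly on $\Omega_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every $x\in\R$ lies within $2s$ of the centre of an open interval of length $\gamma s$ that misses $E^N$. A Harnack chain through this interval joins $x+is$ to $x-is$, and its length depends only on $\gamma$. So the inequality holds for $|\operatorname{Im}z|=s$. Since $h$ is harmonic at $\infty$, the maximum principle extends it to $|\operatorname{Im}z|\ge s$. Finally, $s\le1/N$.

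For (b) and (c) we use Beurling's estimate (see \cite{GM}). Suppose that a closed set meets the circles $|z-x|=r$ for all $r\in S\subset(0,\eta)$. Then Brownian motion from $x$ reaches $|z-x|=\eta$ before that set with probability at most $C\exp(-\frac12\int_Sdr/r)$. For the set $E^N$ and fixed $\eta>0$, this bound tends to $0$ as $N\to\infty$, uniformly in $x\in E$.

(b) The capacity of $E^N$ is at least $|E^N|/4\ge|E|/8$. Hence $G_{E^N}(\cdot,o)$ is bounded near $E$, uniformly in $N$ and in $o$ from a compact subset of $\Omega_E$. By Beurling's estimate, it tends to $0$ uniformly on $E$. Apply the maximum principle to $G_{E^N}(\cdot,o)-G_E(\cdot,o)$.

(c) The even part $u^+$ has the same boundary values from both sides. It therefore solves the Dirichlet problem on $\Omega_E$ for some $f\in L^\infty(E)$ with $|f|\le\sup|u^+|$. Suppose first that $f$ is continuous. The solutions on $\Omega_{E^N}$ with data $f|_{E^N}$ are even, and by Beurling's estimate they tend to $f$ uniformly on $E$. Hence they tend to $u^+$ uniformly. For general $f$, approximate it almost everywhere by continuous functions with the same bound and take a diagonal sequence.

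The odd part $u^-$ vanishes on $\R\setminus E$. In the upper half-plane it is the Poisson integral of a bounded function $f^-$ supported in $E$. The Poisson integral of $f^-1_{E^N}/(1-\gamma)$ extends by odd reflection to a harmonic function on $\Omega_{E^N}$, bounded by $\sup|u^-|/(1-\gamma)$. We have $1_{E^N}\to(1-\gamma)1_E$ weak$^*$ in $L^\infty$. So these functions tend to $u^-$ pointwise off $\R$, and by boundedness locally uniformly on $\Omega_E$.

Add the two approximations and apply Lemma \ref{wild} on $\Omega_{E^N}$.
\end{proof}

\paragraph*{Iteration:}
Let $\gamma_n=2^{-n-1}$ and $c_n=c(\gamma_n)$, so that $\prod_{n\ge1}(1-\gamma_n)\ge\frac12$. Start with $E_1=[0,1]$ and a wild function $u_1$ on $\Omega_{E_1}$.

Suppose that $E_n$ and a wild $u_n$ have been chosen, and write $\Phi^n_o=\Phi_o^{E_n,u_n}$. Let
\[
Q_n=\{z\in\Chat:\dist(z,E_n)\ge1/n\}.
\]
Let $\mathcal P_n$ be the compact set of pairs $(o,h)$ with $o\in Q_n$ and $h$ positive harmonic on $\Omega_{E_n}$, $h(\infty)=1$. Consider the integral of $\Phi_o^nh$ over
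\[
\{z:\dist(z,E_n)\le1/(2n),\ |\operatorname{Im}z|\ge\eta\}.
\]
It is continuous on $\mathcal P_n$ and increases to $\infty$ as $\eta\to0$. By compactness there is $\eta_n>0$ such that the corresponding set $L_n$ satisfies
\[
\int_{L_n}\Phi^n_o\,h\,dA\ge\frac n{c_n}+1\qquad\text{for all }(o,h)\in\mathcal P_n .
\]

Apply Lemma \ref{perf} to $E_n$ and $u_n$ with $\gamma=\gamma_n$, and let $E_{n+1}=E_n^N$ and $u_{n+1}=u_n^N$. We choose $N\ge\max\{2^n,1/\eta_n\}$ so large that $|u_{n+1}-u_n|\le2^{-n}$ on $Q_n$ and
\[
\int_{L_j}|\Phi_o^{n+1}-\Phi^n_o|\,h\,dA\le2^{-n}\qquad\text{for all }j\le n\text{ and }(o,h)\in\mathcal P_j .
\]
This is possible by parts (b) and (c), because $L_j$ and $Q_j$ are disjoint compact subsets of $\Omega_{E_j}\subset\Omega_{E_n}$. The order of choices is legitimate because $c_n$ does not depend on $N$.

\paragraph*{Conclusion of the proof:}
Let $E=\bigcap E_n$ and $\Omega=\Chat\setminus E$. The set $E$ fills at least half of each interval of each $E_n$.

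Let $\ell_n$ be the length of the intervals of $E_n$. Given $x\in E$ and $0<r<1$, choose $n$ with $\ell_{n+1}\le r<\ell_n$, and put $s=\ell_{n+1}/(1-\gamma_n)\le2\ell_{n+1}$. Then $[x-r,x+r]$ contains at least $\max\{1,r/s-2\}\ge r/(3s)$ intervals of $E_{n+1}$. So it meets $E$ in measure at least $r/12$.

The interiors of the $Q_n$ exhaust $\Omega$, and $\|u_n\|\le2(\|u_1\|+1)$. Hence $u_n$ converges locally uniformly to a bounded harmonic function $u$ on $\Omega$. Also, $G_{E_n}$ increases to the Green function $G$ of $\Omega$.

Let $o\in\Omega$, let $h$ be positive and harmonic on $\Omega$ with $h(\infty)=1$, and put $\Psi=|\nabla u||\nabla G(\cdot,o)|$. For all large $j$ we have $(o,h)\in\mathcal P_j$. The set $L_j$ is symmetric, and Lemma \ref{perf}(a) on $\Omega_{E_{j+1}}$ gives $h(\bar z)\le h(z)/c_j$ on $L_j$. Therefore
\[
\frac j{c_j}\le\lim_{n\to\infty}\int_{L_j}\Phi_o^n\,h\,dA=\int_{L_j}\Psi(z)\big(h(z)+h(\bar z)\big)\,dA(z)\le\frac2{c_j}\int_\Omega\Psi\,h\,dA .
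\]
Letting $j\to\infty$ shows that $\int_\Omega\Psi h\,dA=\infty$. Adding a constant makes $u$ positive. \qed

\section{Discussion and Related Open Problems}\label{discussion}

\paragraph*{Conical and radial variation:}
Let $\Omega$ be a bounded Lipschitz domain and write $\delta(x)=\dist(x,\partial\Omega)$. Near the boundary, $|\nabla g|\ge cg/\delta$ \cite[Chapter 11]{CS}. In a nontangential cone $\Gamma$ at $\zeta$ we have $g\,k_\zeta\ge c\,\delta^{2-d}$ near $\zeta$; see \cite{JK}. So $J(u,\zeta)<\infty$ implies
\[
\int_\Gamma|\nabla u|\,\delta^{1-d}\,dA<\infty .
\]
If $u$ is harmonic, the mean value inequality then gives finite variation along every nontangential segment ending at $\zeta$. By Theorem \ref{dimension}, both properties hold on a set of dimension $d-1$ in every surface ball.

Our proof of the dimension statement uses Dahlberg's theorem. On a general NTA domain it gives only $\nu(\Delta)\le Cr^{-N\kappa}\omega(\Delta)$.

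\begin{open}
On an NTA domain, is the dimension of $\{\zeta:J(u,\zeta)<\infty\}$ always at least the dimension of harmonic measure?
\end{open}

\paragraph*{The role of Harnack chains:}
The domain of Theorem \ref{denjoy} has an Ahlfors regular boundary contained in a line, and every boundary point is the vertex of an interior cone. It lacks short Harnack chains between the two sides of the line. Theorem \ref{main}, in contrast, allows irregular and fractal boundaries. Thus good interior connectivity is enough for Jones' inequality, while flatness and thickness of the boundary are not.

\paragraph*{Brownian motion with drift:}
Formally, the function $g\rho$ of Lemma \ref{eqn} is the occupation density of the diffusion with generator $\Delta-g^{-1}b\cdot\nabla$ started at $o$. The drift points down the gradient of $u$, and the total expected descent is at most $u(o)$.

Green functions with drift were compared by means of $3G$ inequalities by Cranston and Zhao \cite{CZ}. Our drift has the critical size $\varepsilon|\nabla\log g|$, so uniform comparability with $g$ is not to be expected. Estimate \eqref{close} replaces it: $g\rho$ is comparable to $gh$, the occupation density of a Doob transform of Brownian motion.

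We have not addressed Open Problems 1, 4 and 5 of \cite{MR}, which concern higher integrability over level sets and a martingale version of the integral.

\begin{thebibliography}{99}\small
\bibitem{Ai} H. Aikawa, Boundary Harnack principle and Martin boundary for a uniform domain, J. Math. Soc. Japan 53 (2001), 119--145.
\bibitem{An90} A. Ancona, Th\'eorie du potentiel sur les graphes et les vari\'et\'es, in: Lecture Notes in Math. 1427, Springer, 1990.
\bibitem{An02} A. Ancona, Some results and examples about the behavior of harmonic functions and Green's functions with respect to second order elliptic operators, Nagoya Math. J. 165 (2002), 123--158.
\bibitem{AG} D. H. Armitage and S. J. Gardiner, \emph{Classical Potential Theory}, Springer, 2001.
\bibitem{B1} J. Bourgain, On the radial variation of bounded analytic functions on the disc, Duke Math. J. 69 (1993), 671--682.
\bibitem{B2} J. Bourgain, Boundedness of variation of convolution of measures, Math. Notes 54 (1993).
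\bibitem{CS} L. Caffarelli and S. Salsa, \emph{A Geometric Approach to Free Boundary Problems}, Amer. Math. Soc., 2005.
\bibitem{CZ} M. Cranston and Z. Zhao, Conditional transformation of drift formula and potential theory for $\frac12\Delta+b(\cdot)\cdot\nabla$, Comm. Math. Phys. 112 (1987), 613--625.
\bibitem{Da} B. E. J. Dahlberg, Estimates of harmonic measure, Arch. Rational Mech. Anal. 65 (1977), 275--288.
\bibitem{FNV} M. Frazier, F. Nazarov and I. E. Verbitsky, Global estimates for kernels of Neumann series and Green's functions, J. London Math. Soc. 90 (2014), 903--918.
\bibitem{Fr} J. Fromherz, Variational estimates for nonnegative harmonic functions, arXiv:2607.26663.
\bibitem{FMR} J. Fromherz, P. F. X. M\"uller and K. Riegler, Bounding radial variation of positive harmonic functions on Lipschitz domains, arXiv:2501.18273.
\bibitem{GM} J. B. Garnett and D. E. Marshall, \emph{Harmonic Measure}, Cambridge Univ. Press, 2005.
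\bibitem{Ha} W. Hansen, Uniform boundary Harnack principle and generalized triangle property, J. Funct. Anal. 226 (2005), 452--484.
\bibitem{JK} D. S. Jerison and C. E. Kenig, Boundary behavior of harmonic functions in non-tangentially accessible domains, Adv. Math. 46 (1982), 80--147.
\bibitem{Jo} P. W. Jones, A complete bounded complex submanifold of $\mathbb C^3$, Proc. Amer. Math. Soc. 76 (1979), 305--306.
\bibitem{JM} P. W. Jones and P. F. X. M\"uller, Radial variation of Bloch functions, Math. Res. Lett. 4 (1997), 395--400.
\bibitem{KV} N. J. Kalton and I. E. Verbitsky, Nonlinear equations and weighted norm inequalities, Trans. Amer. Math. Soc. 351 (1999), 3441--3497.
\bibitem{MH} P. A. Mozolyako and V. P. Havin, Boundedness of variation of a positive harmonic function along the normals to the boundary, Algebra i Analiz 28 (2016).
\bibitem{MR} P. F. X. M\"uller and K. Riegler, Radial variation of Bloch functions on the unit ball of $\R^d$, Ark. Mat. 58 (2020), 161--178; arXiv:1812.01513.
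\bibitem{Na} L. Na\"im, Sur le r\^ole de la fronti\`ere de R. S. Martin dans la th\'eorie du potentiel, Ann. Inst. Fourier 7 (1957), 183--281.
\end{thebibliography}

\end{document}
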